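\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.25in,centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}

\title[A Hochster theorem for noncommutative unital rings]{A Hochster theorem for noncommutative unital rings and locally compact spaces}
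\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a second countable locally compact space is the prime spectrum of a unital ring if and only if it is compact and sober. The same holds in all cardinalities when intersections of compact saturated sets are compact. In particular, every compact Hausdorff space and every complete chain is the prime spectrum of a unital ring. The rings are corners of Leavitt path algebras whose edges act on a commutative coefficient ring. An example shows that local compactness cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The prime spectrum is the most basic geometric invariant of a ring, and one would like to know how much freedom it has. Which spaces are prime spectra? Which posets? Can the prime ideals of a unital ring form a circle, or be ordered like an interval of real numbers? For commutative rings the answer is Hochster's theorem \cite{hochster} (see \cite{schroer} for a recent proof): the spectra are the compact sober spaces with a basis of compact open sets that is closed under finite intersections. The spectrum of a noncommutative unital ring is still compact and sober, but it need not satisfy Hochster's other conditions \cite{belluce,kleptressl}.

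Realisation problems like these are one reason for studying ideals in Leavitt path algebras and Steinberg algebras. Abrams, Aranda Pino, Mesyan and Smith \cite{AAMS} realised a large class of posets as spectra of Leavitt path algebras. Rigby and van den Hove \cite{RvdH}, who put the realisation of spectra among their motivating questions, determined the ideal lattice of a Leavitt path algebra over any commutative ring. There are also realisation theorems for AF algebras \cite{brattelielliott} and for von Neumann regular rings \cite{wehrung}. All of these realisations use ideals generated by idempotents, and an idempotent determines a compact open subset of the spectrum. So they only produce spaces with a basis of compact open sets. We know of no earlier example of a unital ring whose spectrum is a connected Hausdorff space with more than one point.

We show that, once commutativity is given up, compact open sets can be replaced by compact neighbourhoods. Let $X$ be a compact, locally compact, sober space. We prove in Theorem~\ref{main} that $X$ is the spectrum of a unital algebra over any prescribed field in each of two cases. The first is when $X$ is \emph{coherent}, meaning that the intersection of two compact saturated sets is compact. This is the analogue of Hochster's intersection axiom, and it covers his spaces as well as all compact Hausdorff spaces, of any cardinality. The second is when $X$ is second countable, and here no intersection axiom is needed. In that case the algebra has countable dimension and all its prime ideals are primitive. As an application, we determine the chains that are spectra of unital rings: they are exactly the complete ones. This answers \cite[Question 41]{AAMS}.

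There are three difficulties. Firstly, a unital ring has a partition of unity for every finite open cover of its spectrum, so we need something like a ring of functions on a connected space. Locally constant functions, on which Steinberg algebras are built, are too few. Continuous real functions have too many prime ideals. We use polynomials truncated by a continuously varying valuation, so that a function becomes nilpotent shortly before it vanishes. Secondly, this commutative ring has unwanted prime ideals of its own. We remove them by making it the coefficient ring of a Leavitt path algebra whose edges act on the coefficients, some of them by differential operators. Thirdly, these functions live on Hausdorff spaces, and $X$ need not be Hausdorff. We therefore recover $X$ from the invariant open sets of a compact Hausdorff dynamical system. This adds one point to $X$, which is removed at the end by passing to a corner.

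Several ideas come from $\mathrm{C}^*$-algebras. Harnisch and Kirchberg \cite{HK} realise primitive ideal spaces by embedding their open sets into those of a Hausdorff space and then forming a Cuntz--Pimsner algebra, and we follow the same overall plan. Dini functions are taken from Kirchberg \cite{kirchberg}. The algebras of Section~\ref{sec:leavitt} are Toeplitz rings of the kind studied in \cite{carlsenortega}, and the use of infinite multiplicity to control their ideals goes back to \cite{kumjian}. Our corner comes from an algebraic form of the scaling elements of Blackadar and Cuntz \cite{BC}, and the proof of primitivity imitates Dixmier \cite{dixmier}. We also use Gauss valuations, as in \cite{berkovich}, and the method of Michael's zero-dimensional selection theorem \cite{michael}. No theorem from these papers is needed for the proof of Theorem~\ref{main}.

Section~\ref{sec:prelim} collects facts about spectra and sober spaces. Section~\ref{sec:leavitt} gives an ideal correspondence for Leavitt path algebras with twisted coefficients. In Section~\ref{sec:dynamics} we attach such an algebra to each compact dynamical system and compute its spectrum, and in Section~\ref{sec:resolution} we construct the dynamical system belonging to a given space. Section~\ref{sec:main} contains the main theorem and its special cases. It ends with a countable compact sober space that is not the spectrum of any unital ring.

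\section{Preliminaries on spectra and sober spaces} \label{sec:prelim}

All rings have an identity, which homomorphisms preserve. \emph{Ideal} means two-sided ideal, and $K$ is an arbitrary field. Compact and locally compact spaces are not assumed to be Hausdorff. A space is \emph{locally compact} if every point has a neighbourhood base of compact sets.

\subsection{Prime spectra}

A proper ideal $P$ of a ring $A$ is \emph{prime} if $IJ\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$ for all ideals $I,J$. The \emph{spectrum} $\Spec A$ is the set of prime ideals, with open sets $D(I)=\{P\mid I\nsubseteq P\}$. It is compact and sober. Primitive ideals are prime, and an element lying in every prime ideal is nilpotent.

We need one standard fact about corners. If $p\in A$ is idempotent, then
\begin{equation} \label{corner}
D(ApA)\longrightarrow \Spec(pAp),\qquad P\longmapsto P\cap pAp
\end{equation}
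is a homeomorphism, with inverse $P'\mapsto\{a\in A\mid pAaAp\subseteq P'\}$. It takes primitive ideals to primitive ideals, since $pM$ is a simple $pAp$-module whenever $M$ is a simple $A$-module with $pM\ne0$.

\subsection{Sober spaces}

Let $\Omega$ be a topology on a set $Y$. We call $O\in\Omega$ \emph{prime} if $O\neq Y$ and if $O_1\cap O_2\subseteq O$ implies $O_1\subseteq O$ or $O_2\subseteq O$ for all $O_1,O_2\in\Omega$. The prime elements form a space $\pt\Omega$, with open sets
\[
D(O)=\{O'\in\pt\Omega\mid O\nsubseteq O'\},\qquad O\in\Omega.
\]
This space depends only on the lattice $\Omega$. We write $\OO(X)$ for the topology of a space $X$. Then $X$ is \emph{sober} if $x\mapsto X\setminus\overline{\{x\}}$ is a bijection $X\to\pt\OO(X)$, in which case it is a homeomorphism.

We write $x\le x'$ if every open set containing $x$ contains $x'$. A set is \emph{saturated} if it is an intersection of open sets, and $X$ is \emph{coherent} if the intersection of any two compact saturated sets is compact. The following is a consequence of the Hofmann--Mislove theorem; see \cite[\S II-1]{gierz}.

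\begin{proposition} \label{HM}
Let $(Z_i)$ be a nonempty downward directed family of compact saturated subsets of a sober space. Then $\bigcap_i Z_i$ is compact, and every open set containing it contains some $Z_i$.
\end{proposition}

A \emph{Stone space} is a compact, Hausdorff, totally disconnected space. Every open cover of a Stone space is refined by a finite partition into clopen sets.

\section{Leavitt path algebras with twisted coefficients} \label{sec:leavitt}

Let $C$ be a commutative $K$-algebra and let $\Pi$ be a set of $K$-algebra homomorphisms $\pi:C\to M_{n_\pi}(C)$. An ideal $J\trianglelefteq C$ is \emph{$\Pi$-invariant} if $\pi(J)\subseteq M_{n_\pi}(J)$ for all $\pi\in\Pi$. Sums and products of $\Pi$-invariant ideals are $\Pi$-invariant.

Consider the graph with one vertex and edge set
\[
E^1=\{\epsilon_0,\epsilon_1,\epsilon_2,\dots\}\ \sqcup\ \{(\pi,i)\mid \pi\in\Pi,\ 1\le i\le n_\pi\}.
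\]
For $a\in C$, let $\rho(a)$ be the block diagonal $E^1\times E^1$ matrix that has a $1\times1$ block $a$ for each $\epsilon_n$ and a block $\pi(a)$ for each $\pi\in\Pi$.

\begin{definition}
The algebra $L_C(\Pi)$ is generated by $C$, whose identity it shares, and by symbols $e,e^*$ for $e\in E^1$, subject to
\begin{equation} \label{relations}
e^*e'=\delta_{ee'},\qquad ae'=\sum_{e}e\,\rho_{ee'}(a),\qquad e^*a=\sum_{e'}\rho_{ee'}(a)\,e'^*\qquad(a\in C).
\end{equation}
\end{definition}

The sums are finite, and $\epsilon_n$ and $\epsilon_n^*$ commute with $C$. If $\Pi=\varnothing$, this is the Leavitt path algebra over $C$ of the rose with infinitely many petals, and the next theorem is a special case of the classification in \cite[\S6]{RvdH}. Paths $\mu=e_1\cdots e_n$ are allowed to be empty, and $\mu^*=e_n^*\cdots e_1^*$.

\begin{theorem} \label{correspondence}
The map
\[
J\longmapsto\I(J)=\Span\{\mu a\nu^*\mid a\in J,\ \mu,\nu\text{ paths}\}
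\]
is a lattice isomorphism from the $\Pi$-invariant ideals of $C$ to the ideals of $L_C(\Pi)$. Its inverse is $I\mapsto I\cap C$, and $\I(J)\I(J')=\I(JJ')$.
\end{theorem}

\begin{proof}
Iterating \eqref{relations} gives $a\nu=\sum_\mu\mu\rho_{\mu\nu}(a)$ and $\mu^*a=\sum_\nu\rho_{\mu\nu}(a)\nu^*$. These are finite sums over paths with $|\mu|=|\nu|$, and $\rho_{e_1\cdots e_n,\,e_1'\cdots e_n'}=\rho_{e_ne_n'}\circ\dots\circ\rho_{e_1e_1'}$. A product $\nu^*\mu'$ is a path, a ghost path, or zero. Hence $\I(J)\I(J')\subseteq\I(JJ')$ for $\Pi$-invariant $J$ and $J'$, and the reverse inclusion is clear. In particular, $\I(C)=L_C(\Pi)$ and each $\I(J)$ is an ideal.

Let $J$ be $\Pi$-invariant, and form the direct sum $M=\bigoplus_\mu\mu\otimes C/J$ over all paths. Let $e$ act by prefixing $e$ to the path. Let $e^*$ delete an initial $e$, and annihilate the summands whose path does not begin with $e$. Let $a\in C$ send $\nu\otimes(b+J)$ to $\sum_\mu\mu\otimes(\rho_{\mu\nu}(a)b+J)$. Since $\rho$ is a homomorphism, this is an action of $C$, and the relations \eqref{relations} hold. The annihilator of $M$ in $C$ is $J$. Thus $C$ embeds in $L_C(\Pi)$ (take $J=0$), and $\I(J)\cap C=J$.

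Now let $I$ be an ideal of $L_C(\Pi)$. Then $I\cap C$ is $\Pi$-invariant, because $\rho_{ee'}(a)=e^*ae'$. Let $z=\sum\mu a_{\mu\nu}\nu^*\in I$, summed over finitely many distinct pairs $(\mu,\nu)$. Choose one of these pairs with $|\mu|+|\nu|$ minimal, and an edge $\epsilon=\epsilon_n$ occurring in none of the paths. For any pair $(\mu',\nu')$ in the sum, $\epsilon^*\mu^*\mu'=0$ unless $\mu'$ is an initial subpath of $\mu$, and $\nu'^*\nu\epsilon=0$ unless $\nu'$ is an initial subpath of $\nu$. By minimality,
\[
\epsilon^*\mu^*z\nu\epsilon=\epsilon^*a_{\mu\nu}\epsilon=a_{\mu\nu},
\]
so $a_{\mu\nu}\in I$. Subtracting this term and repeating, we find that $z\in\I(I\cap C)$.
\end{proof}

\section{Spectra of dynamical systems} \label{sec:dynamics}

Let $Y$ be a compact Hausdorff space and let $\Sigma$ be a monoid of continuous maps $Y\to Y$. An open set $O\subseteq Y$ is \emph{invariant} if $\sigma^{-1}(O)\subseteq O$ for all $\sigma\in\Sigma$. The invariant open sets form a topology $\Omega=\Omega(Y,\Sigma)$. The smallest one containing an open set $W$ is $\Sigma^{-1}W=\bigcup_\sigma\sigma^{-1}(W)$. We say that $O$ is \emph{compact in $\Omega$} if every cover of $O$ by invariant open sets has a finite subcover.

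\begin{theorem} \label{dynamical}
There is a $K$-algebra $L$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $\Spec L$ is homeomorphic to $\pt\Omega$.
\item If $O$ is compact in $\Omega$, then there is an idempotent $p\in L$ such that $D(LpL)$ corresponds to $D(O)$ under this homeomorphism.
\item If $Y$ is metrisable, then $L$ has countable dimension and all its prime ideals are primitive.
\end{enumerate}
\end{theorem}

The construction and the proof occupy the rest of this section. If $Y$ is metrisable, we first replace $\Sigma$ by a countable submonoid that is dense in the uniform metric. This does not change $\Omega$.

\subsection{The coefficient ring}

Fix a uniformly dense set $\HH$ of continuous functions $Y\to\RR$ that is closed under $h\mapsto2h$ and under $h\mapsto h\circ\sigma$ for $\sigma\in\Sigma$. If $Y$ is metrisable, take $\HH$ countable. Let $S=K[t_h\mid h\in\HH]$ be the polynomial ring. For $y\in Y$, put
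\[
t_{h,y}=\begin{cases}t_h&\text{if }h(y)\le0,\\ t_h-1&\text{if }h(y)>0.\end{cases}
\]
A \emph{multi-index} is a finitely supported function $\alpha:\HH\to\NN$. We order multi-indices coordinatewise, and write
\[
t_y^\alpha=\prod_ht_{h,y}^{\alpha(h)},\qquad |\alpha|=\sum_h\alpha(h),\qquad |\alpha|_y=\sum_h\alpha(h)\,|h(y)|.
\]
For each $y$, the monomials $t_y^\alpha$ are a basis of $S$. Define $v_y:S\to[0,\infty]$ by
\[
v_y\Big(\sum_\alpha c_\alpha t_y^\alpha\Big)=\min\big\{|\alpha|_y\ \big|\ c_\alpha\ne0\big\}.
\]
Clearly $v_y(f+f')\ge\min\{v_y(f),v_y(f')\}$ and $v_y(ff')\ge v_y(f)+v_y(f')$.

\begin{lemma} \label{continuity}
For each $f\in S$, the function $y\mapsto v_y(f)$ is continuous.
\end{lemma}

\begin{proof}
Regard $f$ as a polynomial in the $t_{h,y}$ with $h(y)\ne0$, whose coefficients are polynomials in the other variables. Then $v_y(f)$ depends only on which coefficients are nonzero. So when $h(y)=0$, we may use $t_h-1$ in place of $t_h$ to compute it. Now impose one of the conditions $h\le0$ or $h\ge0$ for each of the finitely many variables $t_h$ in $f$. On the resulting closed set, $v_y(f)$ is computed from one fixed expansion, and is therefore continuous. Finitely many such closed sets cover $Y$.
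\end{proof}

Let $P_y=\{f\in S\mid v_y(f)\ge1\}$, which is a proper ideal, and define
\[
C=S\Big/\bigcap_{y\in Y}P_y.
\]
We use the same notation for an element of $S$ and its image in $C$, and say that $f=f'$ \emph{at $y$} if $f-f'\in P_y$. Two elements of $C$ are equal if they are equal at every point. The set
\[
\supp f=\{y\in Y\mid f\ne0\text{ at }y\}=\{y\in Y\mid v_y(f)<1\}
\]
is open. For an open set $O$, let $C_O$ be the ideal $\{f\in C\mid\supp f\subseteq O\}$.

\begin{example}
Suppose $Y=[-1,1]$ and $h(y)=y$ belongs to $\HH$. Write $t=t_h$ and $n=\lceil1/|y|\rceil$. The image of $K[t]$ in $S/P_y$ is $K[t]/(t^n)$ for $y<0$, it is $K[t]$ for $y=0$, and it is $K[t]/((t-1)^n)$ for $y>0$. So $t$ passes from $0$ to $1$ without ever being a nontrivial idempotent. The supports $\supp t^m=(-1/m,1]$ shrink as $m$ increases.
\end{example}

\begin{lemma} \label{cutoff}
\begin{enumerate}[\rm(1)]
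\item If $Z\subseteq W\subseteq Y$, with $Z$ closed and $W$ open, then there is $u\in C$ such that $u=1$ on a neighbourhood of $Z$ and $\overline{\supp u}\subseteq W$.
\item For all $f,f'\in C$, we have $\overline{\supp(ff')}\subseteq\supp f\cup\supp f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $u=t_h$, where $h>1$ on $Z$ and $h<-1$ outside $W$.

(2) The closed set $\{y\mid v_y(f)+v_y(f')\le1\}$ contains $\supp(ff')$, and at each of its points one of the two summands is at most $\frac12$.
\end{proof}

\subsection{The operators}

The set $\Pi$ will consist of two kinds of homomorphisms. Firstly, for $\sigma\in\Sigma$ define $\sigma^\sharp:S\to S$ by $t_h\mapsto t_{h\circ\sigma}$. It sends $t_{h,\sigma(y)}$ to $t_{h\circ\sigma,y}$, so $\sigma^\sharp(P_{\sigma(y)})\subseteq P_y$. It therefore induces an endomorphism of $C$, and
\begin{equation} \label{pullback}
f=0\text{ at }\sigma(y)\ \Longrightarrow\ \sigma^\sharp f=0\text{ at }y,\qquad\quad f=1\text{ at }\sigma(y)\ \Longrightarrow\ \sigma^\sharp f=1\text{ at }y.
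\end{equation}

Secondly, let $\gamma$ be a multi-index, let $m\ge2$ be a power of $2$, and let $h_0\in\HH$ satisfy
\begin{equation} \label{triple}
h_0(y)\le-1\quad\text{whenever}\quad|\gamma|_y>1-1/m.
\end{equation}
The algebra $\Lambda=K[\eta_h\mid h\in\HH]/(\eta_h^{\gamma(h)+1})$ has the finite basis $\{\eta^\beta\mid\beta\le\gamma\}$. Define a homomorphism
\[
\pi=\pi_{\gamma,m,h_0}:S\to S\otimes\Lambda,\qquad t_h\longmapsto t_{mh}+t_{h_0}\eta_h.
\]
For every $y$ it sends $t_{h,y}$ to $t_{mh,y}+t_{h_0}\eta_h$. Hence the coefficient of $\eta^\beta$ in $\pi(t_y^\alpha)$ is zero unless $\beta\le\alpha$, and in that case it is
\begin{equation} \label{coefficient}
t_{h_0}^{|\beta|}\prod_h\binom{\alpha(h)}{\beta(h)}t_{mh,y}^{\alpha(h)-\beta(h)}.
\end{equation}
The product over $h$ has valuation at least $m|\alpha-\beta|_y$ at $y$.

\begin{lemma} \label{compatible}
We have $\pi(P_y)\subseteq P_y\otimes\Lambda$ for all $y\in Y$.
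\end{lemma}

\begin{proof}
Let $|\alpha|_y\ge1$ and $\beta\le\alpha,\gamma$. If $\beta=0$ or $|\gamma|_y\le1-1/m$, then $m|\alpha-\beta|_y\ge1$. Otherwise $|\beta|\ge1$, and $t_{h_0}\in P_y$ by \eqref{triple}. In both cases \eqref{coefficient} lies in $P_y$.
\end{proof}

Composing with the regular representation of $\Lambda$, we regard $\pi$ as a homomorphism $C\to M_n(C)$, where $n=\dim\Lambda$. Every coefficient of $\pi(f)$ appears as an entry of this matrix, and every entry has its support inside $\supp f$.

Let $\Pi$ consist of all the $\sigma^\sharp$ and all the $\pi_{\gamma,m,h_0}$, and put
\[
L=L_C(\Pi).
\]
If $Y$ is metrisable, then $\HH$ and $\Pi$ are countable, so $L$ has countable dimension. By \eqref{pullback} and Lemma~\ref{compatible}, the ideal $C_O$ is $\Pi$-invariant for every $O\in\Omega$. The next lemma is the purpose of the operators $\pi$.

\begin{lemma} \label{division}
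Let $J$ be a $\Pi$-invariant ideal, $f\in J$, and $y\in\supp f$. Then $J$ contains an element that equals $1$ on a neighbourhood of $y$.
\end{lemma}

\begin{proof}
Write $f=\sum_\alpha c_\alpha t_y^\alpha$. Among the multi-indices with $c_\gamma\ne0$ and $|\gamma|_y=v_y(f)<1$, choose a maximal one $\gamma$. Then $|\alpha-\gamma|_y>0$ whenever $\alpha>\gamma$ and $c_\alpha\ne0$. Choose a power $m$ of $2$ so large that $|\gamma|_y<1-1/m$, and that $m|\alpha-\gamma|_y>1$ for all such $\alpha$. The closed set $\{y'\mid|\gamma|_{y'}\ge1-1/m\}$ does not contain $y$, so there is $h_0\in\HH$ satisfying \eqref{triple} with $h_0(y)>1$.

Let $f'\in J$ be the coefficient of $\eta^\gamma$ in $\pi_{\gamma,m,h_0}(f)$. By \eqref{coefficient}, it is the sum of $c_\gamma t_{h_0}^{|\gamma|}$ and terms of valuation greater than $1$ at $y$. Also $v_y(t_{h_0}-1)=h_0(y)>1$. Thus $v_y(f'-c_\gamma)>1$, and Lemma~\ref{continuity} shows that $c_\gamma^{-1}f'=1$ near $y$.
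\end{proof}

\subsection{The prime ideals}

For a $\Pi$-invariant ideal $J$, let $\supp J=\bigcup_{f\in J}\supp f$.

\begin{lemma} \label{sandwich}
Let $J$ and $J'$ be $\Pi$-invariant ideals, and put $O=\supp J$.
\begin{enumerate}[\rm(1)]
\item $O\in\Omega$, and $\supp(JJ')=\supp J\cap\supp J'$.
\item If $f\in C$ and $\overline{\supp f}\subseteq O$, then $f\in J$.
\item $C_O^2\subseteq J\subseteq C_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{division}, a point lies in $\supp J$ if and only if some element of $J$ equals $1$ there. This and \eqref{pullback} give both statements.

(2) By Lemma~\ref{division} and compactness, there are $u_1,\dots,u_n\in J$ such that at each point of $\overline{\supp f}$ some $u_i$ equals $1$. Then $f\prod_i(1-u_i)=0$, and so $f\in J$.

(3) The first inclusion follows from (2) and Lemma~\ref{cutoff}~(2), and the second is clear.
\end{proof}

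\begin{proof}[Proof of Theorem \ref{dynamical} (1)]
By Theorem~\ref{correspondence}, the prime ideals of $L$ are the ideals $\I(J)$, where $J$ is prime among the $\Pi$-invariant ideals of $C$. By Lemma~\ref{sandwich}~(3), such a $J$ equals $C_O$ for some $O\in\Omega$.

For $O\in\Omega$ we have $\supp C_O=O$, by Lemma~\ref{cutoff}~(1), and $J'\subseteq C_O$ if and only if $\supp J'\subseteq O$. By Lemma~\ref{sandwich}~(1), it follows that $C_O$ is prime among the $\Pi$-invariant ideals if and only if $O$ is prime in $\Omega$. So $O\mapsto\I(C_O)$ is a bijection $\pt\Omega\to\Spec L$. It takes $D(\supp J')$ to $D(\I(J'))$ for every $\Pi$-invariant $J'$, and hence it is a homeomorphism.
\end{proof}

The ring $C$ may have no nontrivial idempotents, so for the second part we have to use the edges.

\begin{proof}[Proof of Theorem \ref{dynamical} (2)]
The sets $\Sigma^{-1}W$, with $W$ open and $\overline W\subseteq O$, form a directed cover of $O$. So $O=\Sigma^{-1}W$ for one such $W$. By Lemma~\ref{cutoff}~(1), we can choose $u_0,u_1,u_2\in C$ successively, each with the closure of its support inside $O$, such that $u_0=1$ on $W$, $u_1=1$ on $\supp u_0$, and $u_2=1$ on $\supp u_1$. Then
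\[
u_1u_0=u_0,\qquad u_2u_1=u_1.
\]
Write $Lu_0L=\I(J)$. Then $J\subseteq C_O$, and $\supp J$ is an invariant open set containing $W$. Hence $\supp J=O$. By Lemma~\ref{sandwich}~(2), we have $u_1,u_2\in J$. Write $u_2=\sum_{i=1}^na_iu_0b_i$ with $a_i,b_i\in L$, and put
\[
r=\sum_{i=1}^n\epsilon_iu_0b_i,\qquad r'=\sum_{i=1}^na_i\epsilon_i^*u_1.
\]
Then $r'r=u_2$, $u_1r=r$, and $r'u_2=r'$. So the elements $s=r+1-u_2$ and $s'=r'+1-u_1$ satisfy
\[
s's=u_2+(1-u_1)(1-u_2)=1.
\]
Therefore $p=1-ss'$ is idempotent. It lies in $\I(J)$, because $s$ and $s'$ are congruent to $1$ modulo $\I(J)$. On the other hand, $s'\epsilon_0u_0=0$, so $u_0=\epsilon_0^*p\epsilon_0u_0\in LpL$. Thus $LpL=\I(J)$, and $D(\I(J))$ corresponds to $D(O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamical} (3)]
It remains to prove that $P=\I(C_O)$ is primitive when $O$ is prime in $\Omega$. Let $Z=Y\setminus O$, and let $V_1,V_2,\dots$ list the members of a countable basis of $Y$ that meet $Z$. We construct open sets $W_n$ meeting $Z$, elements $u_n\in C$ equal to $1$ on $W_n$, and paths $\mu_n$. Begin with $W_0=Y$, $u_0=1$, and the empty path.

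Given $W_n$, primeness of $O$ provides $\sigma\in\Sigma$ and a point $y\in Z$ in the open set $\sigma^{-1}(W_n)\cap\Sigma^{-1}V_{n+1}$. Choose $u_{n+1}$ supported in this open set and equal to $1$ on an open neighbourhood $W_{n+1}$ of $y$. Put $\mu_{n+1}=\mu_ne$, where $e$ is the edge belonging to $\sigma^\sharp$. By \eqref{relations} and \eqref{pullback},
\[
u_neu_{n+1}=e\,\sigma^\sharp(u_n)u_{n+1}=eu_{n+1}.
\]
So the elements $z_n=\mu_nu_n\mu_n^*$ satisfy $z_nz_{n+1}=z_{n+1}$, and hence $z_kz_n=z_n$ for $k<n$. Moreover $z_n\notin P$, since $\mu_n^*z_n\mu_n=u_n\notin C_O$.

The left ideal $P+\sum_kL(1-z_k)$ is proper: multiplying an expression for $1$ on the right by $z_n$, with $n$ large, would give $z_n\in P$. Let $\mathfrak m$ be a maximal left ideal containing it. The annihilator of $L/\mathfrak m$ is a primitive ideal containing $P$, so it is $\I(C_{O'})$ for some $O'\supseteq O$. It contains no $z_n$, and therefore no $u_n$. Thus $\Sigma^{-1}V_n\nsubseteq O'$, which gives $V_n\nsubseteq O'$ for all $n\ge1$. Hence $O'$ does not meet $Z$, and $O'=O$.
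\end{proof}

\section{The dynamical system of a locally compact space} \label{sec:resolution}

Throughout this section, $X$ is a compact, locally compact, sober space that is second countable or coherent.

\begin{theorem} \label{resolution}
There exist a compact Hausdorff space $Y=Y_0\sqcup\{\infty\}$, a monoid $\Sigma$ of continuous maps $Y\to Y$, and a continuous map $\phi:Y_0\to X$, such that $U\mapsto\phi^{-1}(U)$ is a bijection
\[
\OO(X)\longrightarrow\Omega(Y,\Sigma)\setminus\{Y\}.
\]
If $X$ is second countable, then $Y$ can be chosen metrisable.
\end{theorem}

The space $Y$ will be a fan of intervals of varying lengths, all joined at $\infty$. Their lengths are prescribed by families of functions on $X$, which we construct in Lemmas~\ref{urysohn}--\ref{coherent gauge}.

\subsection{Dini functions and gauges}

A \emph{Dini function} is a function $g:X\to[0,1]$ such that $\{g>s\}$ is open for all $s$ and $\{g\ge s\}$ is compact for all $s>0$. The sets $\{g\ge s\}$ are then saturated. Constants are Dini functions, and so are finite maxima of Dini functions and their multiples by scalars in $[0,1]$. By Proposition~\ref{HM}, so is the uniform limit of a decreasing sequence of Dini functions. If $X$ is coherent, then so are finite minima.

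\begin{lemma} \label{urysohn}
If $Z\subseteq U\subseteq X$, with $Z$ compact and $U$ open, then there is a Dini function equal to $1$ on $Z$ and to $0$ outside $U$.
\end{lemma}

\begin{proof}
By local compactness, a compact subset of an open set has a compact saturated neighbourhood inside that open set. So we can choose compact saturated sets $Z_q\subseteq U$, for dyadic $q\in[0,1]$, such that $Z\subseteq Z_1$ and $Z_q$ lies in the interior of $Z_{q'}$ whenever $q'<q$. Put $g(x)=\sup\{q\mid x\in Z_q\}$, with $\sup\varnothing=0$. For $s\ge0$, the set $\{g>s\}$ is the union of the interiors of the $Z_q$ with $q>s$. For $0<s\le1$, the set $\{g\ge s\}=\bigcap_{q<s}Z_q$ is compact by Proposition~\ref{HM}.
\end{proof}

\begin{definition}
A \emph{gauge} on a Stone space $T$ assigns a Dini function $g_B$ to each clopen set $B\subseteq T$, so that $g_\varnothing=0$ and $g_{B\cup B'}=\max(g_B,g_{B'})$. For $b\in T$ and $0<s\le1$, put
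\[
Z(b,s)=\bigcap_{B\ni b}\{g_B\ge s\}.
\]
The gauge is \emph{good} if it satisfies the following conditions.
\begin{enumerate}[\rm(G1)]
\item If $Z(b,s)\subseteq U\cup V$ with $U$ and $V$ open, then $Z(b,s)\subseteq U$ or $Z(b,s)\subseteq V$.
\item Let $Q$ be a Stone space, $\psi:Q\to X$ continuous, $B\subseteq T$ clopen, and $\delta>0$. If $g_B\circ\psi>\delta$ on $Q$, then there is a continuous map $\lambda:Q\to B$ with $\psi(q)\in Z(\lambda(q),\delta)$ for all $q\in Q$.
\end{enumerate}
\end{definition}

By Proposition~\ref{HM}, each $Z(b,s)$ is compact and saturated, and for open $U\subseteq X$ we have
\begin{equation} \label{finite stage}
Z(b,s)\subseteq U\quad\Longrightarrow\quad\{g_B\ge s'\}\subseteq U\ \text{ for some clopen }B\ni b\text{ and some }0<s'<s.
\end{equation}

In the second countable case we construct a good gauge by repeatedly splitting functions, allowing a small loss each time.

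\begin{lemma} \label{splitting}
Let $k$ be a Dini function, let $s,\varepsilon>0$, and let $U,V$ be open sets with $\{k\ge s\}\subseteq U\cup V$. There are Dini functions $k_1,\dots,k_n\le k$ such that $\max_jk_j\ge k-\varepsilon$ and each set $\{k_j\ge s\}$ is contained in $U$ or in $V$.
\end{lemma}

\begin{proof}
Put $\theta=\varepsilon/2$, and let $m\ge1$ be an integer with $m\theta\le1$. Cover the compact set $\{k\ge(m+1)\theta\}$ by finitely many compact subsets of $\{k>m\theta\}$. If $m\theta\ge s$, arrange that each of them is also contained in $U$ or in $V$. For each member of the cover, Lemma~\ref{urysohn} gives a Dini function with values in $[0,m\theta]$ that equals $m\theta$ on that member and vanishes outside $\{k>m\theta\}$. If $m\theta\ge s$, we may make it vanish outside $U$ or outside $V$ as well. Take all these functions, for all $m$, together with the zero function. Where $(m+1)\theta\le k<(m+2)\theta$, their maximum is at least $m\theta>k-\varepsilon$. Where $k<2\theta$, there is nothing to prove.
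\end{proof}

\begin{lemma} \label{countable gauge}
Suppose $X$ is second countable. For every Dini function $g$, there is a good gauge on a metrisable Stone space $T$ with $g-\frac12\le g_T\le g$.
\end{lemma}

\begin{proof}
Fix a countable basis of $X$ that is closed under finite unions and contains $\varnothing$. Let $(U_n,V_n,s_n)_{n\ge0}$ list, each infinitely often, all triples consisting of two basic open sets and a rational number in $(0,1)$. We build a finitely branching tree with a Dini function $k_w$ at each node $w$, placing $g$ at the root. Let $w$ have level $n$. If $\{k_w\ge s_n\}\subseteq U_n\cup V_n$, then the children of $w$ carry the functions given by Lemma~\ref{splitting} for these data and $\varepsilon=2^{-n-2}$. Otherwise $w$ has one child, carrying $k_w$ again.

Let $T$ be the space of infinite branches, and let $[w]$ be the clopen set of branches through $w$. The maximum of the functions at the descendants of $w$ of level $m$ decreases with $m$, by at most $2^{-m-2}$ from level $m$ to level $m+1$. So it converges uniformly to a Dini function $g_{[w]}$, and
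\begin{equation} \label{loss}
k_w-2^{-n-1}\le g_{[w]}\le k_w\qquad\text{if $w$ has level $n$.}
\end{equation}
Since $g_{[w]}$ is the maximum of the $g_{[w']}$ over the children $w'$ of $w$, these functions extend to a gauge on $T$. It satisfies $g-\frac12\le g_T\le g$.

(G1) Let $Z(b,s)\subseteq U\cup V$. By compactness, we may assume that $U$ and $V$ are basic. Let $w_n$ be the node of $b$ at level $n$. By \eqref{finite stage} and \eqref{loss}, there is a rational $0<s'<s$ such that $\{k_{w_n}\ge s'\}\subseteq U\cup V$ for all large $n$. Choose such an $n$ with $(U_n,V_n,s_n)=(U,V,s')$. Then $\{k_{w_{n+1}}\ge s'\}$ is contained in $U$ or in $V$, and it contains $Z(b,s)$.

(G2) The set $B$ is a finite union of sets $[w]$, and the corresponding open sets $\{g_{[w]}\circ\psi>\delta\}$ cover $Q$. Partitioning $Q$ into clopen sets, we may assume $B=[w]$. In the same way, partition $Q$ into clopen sets $Q_{w'}$, indexed by the children of $w$, with $g_{[w']}\circ\psi>\delta$ on $Q_{w'}$. Repeat this on each $Q_{w'}$, and so on. The nested partitions define a continuous map $\lambda:Q\to[w]$, and $g_{[w'']}(\psi(q))>\delta$ for every node $w''$ of $\lambda(q)$. Hence $\psi(q)\in Z(\lambda(q),\delta)$.
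\end{proof}

In the coherent case we can split without loss, and so we can make arbitrarily many splittings at once.

\begin{lemma} \label{coherent gauge}
Suppose $X$ is coherent. For every Dini function $g$, there is a good gauge on a Stone space $T$ with $g_T=g$.
\end{lemma}

\begin{proof}
Let $T_0$ be a point, with $g_{T_0}=g$. Given a gauge on $T_n$, let $I_n$ be the set of triples $i=(B_i,k_i^0,k_i^1)$, where $B_i\subseteq T_n$ is clopen and $k_i^0,k_i^1$ are Dini functions with $g_{B_i}\le\max(k_i^0,k_i^1)$. Put $T_{n+1}=T_n\times\{0,1\}^{I_n}$. A \emph{box} is a set $B\times[\xi]$, where $[\xi]$ is the cylinder given by a function $\xi:F\to\{0,1\}$ on a finite set $F\subseteq I_n$, and $B\subseteq T_n$ is a nonempty clopen set that, for each $i\in F$, is contained in $B_i$ or disjoint from it. Define the Dini function
\[
g_{B\times[\xi]}=\min\Big(\{g_B\}\cup\big\{k_i^{\xi(i)}\ \big|\ i\in F,\ B\subseteq B_i\big\}\Big).
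\]
If a box is subdivided into boxes by partitioning $B$, or by adding one index to $F$, then its function is the maximum of the functions of the pieces. Any finite family of boxes has a common refinement obtained by such steps. So we get a gauge on $T_{n+1}$ that extends the gauge on $T_n$. Every clopen subset of $T=\varprojlim T_n$ comes from some $T_n$, so these define a gauge on $T$ with $g_T=g$.

(G1) Let $Z(b,s)\subseteq U\cup V$. By \eqref{finite stage}, we have $\{g_B\ge s'\}\subseteq U\cup V$ for some $0<s'<s$ and some $B\ni b$, which comes from some $T_n$. Cover $\{g_B\ge s'\}$ by a compact subset of $U$ and a compact subset of $V$, and let $k_U,k_V$ be the functions that Lemma~\ref{urysohn} gives for these. Then
\[
i=\big(B,\ \max(k_U,s'),\ \max(k_V,s')\big)\in I_n.
\]
If $j$ is the $i$th coordinate of $b$, then $Z(b,s)\subseteq\{k_i^j\ge s\}$. This set lies in $U$ if $j=0$ and in $V$ if $j=1$.

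(G2) Call a continuous map $\lambda:Q\to T_n$ \emph{admissible} if $g_{B'}(\psi(q))>\delta$ whenever $\lambda(q)$ lies in a clopen set $B'$. Let $\lambda$ be admissible and $i\in I_n$. The open sets $\{k_i^0\circ\psi>\delta\}$ and $\{k_i^1\circ\psi>\delta\}$ cover the clopen set $\lambda^{-1}(B_i)$. So there is a continuous $\xi_i:Q\to\{0,1\}$ such that
\begin{equation} \label{lift}
k_i^{\xi_i(q)}(\psi(q))>\delta\qquad\text{for all }q\in\lambda^{-1}(B_i).
\end{equation}
Any family $(\xi_i)_{i\in I_n}$ satisfying \eqref{lift} lifts $\lambda$ to an admissible map $Q\to T_{n+1}$.

We claim that if $B'\subseteq T_n$ is clopen and $g_{B'}\circ\psi>\delta$, then there is an admissible map with values in $B'$. This is clear for $n=0$. For $B'\subseteq T_{n+1}$, we may partition $Q$ and assume that $B'$ is a box $B\times[\xi]$. By induction there is an admissible map $\lambda:Q\to B$. For $i\in F$, the constant function $\xi_i=\xi(i)$ satisfies \eqref{lift}. Lifting $\lambda$ with these choices proves the claim.

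Lifting the map from the claim through all the higher $T_m$ gives the map required in (G2).
\end{proof}

\subsection{The fan}

\begin{proof}[Proof of Theorem \ref{resolution}]
Choose a set $\mathcal G$ of Dini functions such that, whenever $U$ is open and $x\in U$, some $g\in\mathcal G$ equals $1$ at $x$ and vanishes outside $U$. If $X$ is second countable, we can take $\mathcal G$ countable: apply Lemma~\ref{urysohn} once for each pair of basic open sets that have a compact set between them. For each $g\in\mathcal G$, take a good gauge on a Stone space $T(g)$ with $g-\frac12\le g_{T(g)}\le g$, using Lemma~\ref{countable gauge} if $X$ is second countable and Lemma~\ref{coherent gauge} otherwise. Let $T$ be the disjoint union of the $T(g)$. Below, $B$ and $B'$ each denote a clopen subset of one of the $T(g)$.

By \eqref{finite stage}, the set $\{(b,s)\mid Z(b,s)\subseteq U\}$ is open in $T\times(0,1]$ for every open $U\subseteq X$. Taking $U=\varnothing$, we see that
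\[
Y_0=\{(b,s)\in T\times(0,1]\mid Z(b,s)\ne\varnothing\}
\]
is closed in $T\times(0,1]$, and hence locally compact and Hausdorff. Let $Y=Y_0\sqcup\{\infty\}$ be its one-point compactification. This is metrisable if $X$ is second countable.

Let $y\in Y_0$. By (G1) and compactness, there is a largest open set not containing $Z(y)$, and it is prime in $\OO(X)$. As $X$ is sober, there is a unique point $\phi(y)$ such that, for open $U$, we have $\phi(y)\in U$ if and only if $Z(y)\subseteq U$. The map $\phi:Y_0\to X$ is continuous. Since $Z(y)$ is saturated,
\begin{equation} \label{upset}
Z(y)=\{x\in X\mid\phi(y)\le x\}.
\end{equation}
Let $\Sigma$ be the monoid of all continuous maps $\sigma:Y\to Y$ such that $\sigma(y)\in Y_0$ implies $y\in Y_0$ and $\phi(\sigma(y))\le\phi(y)$. Then $\phi^{-1}(U)$ is invariant for every open $U$. The constant map with value $\infty$ belongs to $\Sigma$, so the only invariant open set containing $\infty$ is $Y$.

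To prove injectivity, suppose $\phi^{-1}(U)\subseteq\phi^{-1}(V)$, and let $x\in U$. Choose $g\in\mathcal G$ with $g(x)=1$ that vanishes outside $U$. Then $g_{T(g)}(x)>\frac14$. Applying (G2) with $Q$ a point, we find $b\in T(g)$ with $x\in Z(b,\frac14)\subseteq\{g\ge\frac14\}\subseteq U$. Thus $(b,\frac14)\in\phi^{-1}(U)\subseteq\phi^{-1}(V)$, and $x\in Z(b,\frac14)\subseteq V$. So $U\subseteq V$.

To prove surjectivity, let $O\subseteq Y_0$ be an invariant open set and let $(b_1,s_1)\in O$. Choose $B\ni b_1$ and $0<\delta<s_1$ with $Y_0\cap(B\times\{\delta\})\subseteq O$. The open set $U=\{g_B>\delta\}$ contains $Z(b_1,s_1)$, so $(b_1,s_1)\in\phi^{-1}(U)$. It suffices to prove that $\phi^{-1}(U)\subseteq O$, for then $O$ is a union of sets of this form.

Let $(b,s)\in\phi^{-1}(U)$. By \eqref{finite stage}, there are $B'\ni b$ and $0<s_0<s$ with $\{g_{B'}\ge s_0\}\subseteq U$. The set $Q=\{q\in B'\mid(q,s_0)\in Y_0\}$ is a Stone space, and $\psi(q)=\phi(q,s_0)$ defines a continuous map $Q\to U$. By (G2), there is a continuous $\lambda:Q\to B$ with $\psi(q)\in Z(\lambda(q),\delta)$. By \eqref{upset}, this says that
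\begin{equation} \label{selection}
Z(q,s_0)\subseteq Z(\lambda(q),\delta)\qquad(q\in Q).
\end{equation}
Let $W=Y_0\cap(B'\times(s_0,1])$, which is open in $Y$ and contained in $Q\times(s_0,1]$. Define $\sigma$ to be $\infty$ outside $W$, and
\[
\sigma(q,s')=\Big(\lambda(q),\ \delta\cdot\min\Big\{1,\frac{s'-s_0}{s-s_0}\Big\}\Big)\qquad\text{for }(q,s')\in W.
\]
The sets $Z(\cdot,\cdot)$ grow as the second argument decreases. So \eqref{selection} gives $Z(y)\subseteq Z(\sigma(y))$ for $y\in W$. Hence $\sigma(y)\in Y_0$ and $\phi(\sigma(y))\le\phi(y)$ for such $y$.

The map $\sigma$ is continuous on $W$. The preimage of a compact subset of $Y_0$ is a closed subset of the compact set $Y_0\cap(B'\times[s_2,1])$, for some $s_2>s_0$. So $\sigma$ is continuous on $Y$, and $\sigma\in\Sigma$. Finally $\sigma(b,s)=(\lambda(b),\delta)\in O$, and invariance gives $(b,s)\in O$.
\end{proof}

\section{Spectra of unital rings} \label{sec:main}

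We can now prove the main theorem.

\begin{theorem} \label{main}
Let $K$ be a field, and let $X$ be a locally compact space that is second countable or coherent. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $X$ is homeomorphic to the prime spectrum of a unital ring.
\item $X$ is homeomorphic to the prime spectrum of a unital $K$-algebra.
\item $X$ is compact and sober.
\end{enumerate}
If these hold and $X$ is second countable, then the algebra in {\rm(2)} can be chosen so that it has countable dimension and all its prime ideals are primitive.
\end{theorem}

\begin{proof}
The implications $(2)\Rightarrow(1)\Rightarrow(3)$ hold for every space. Assume (3), and take $Y$, $\Sigma$ and $\phi$ from Theorem~\ref{resolution}. The lattice $\Omega=\Omega(Y,\Sigma)$ consists of a copy of $\OO(X)$, whose top element is $Y_0$, and one larger element $Y$. Hence $Y_0$ is compact in $\Omega$, and the open subset $D(Y_0)$ of $\pt\Omega$ is homeomorphic to $\pt\OO(X)\cong X$. Theorem~\ref{dynamical} provides an algebra $L$ and an idempotent $p\in L$ with $D(LpL)\cong X$. By \eqref{corner}, the unital algebra $pLp$ has spectrum $X$. If $X$ is second countable, then $Y$ is metrisable, and $pLp$ inherits the remaining properties from $L$.
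\end{proof}

\subsection{Special cases of the realisation theorem}

A Hausdorff spectrum of a commutative ring is totally disconnected. For noncommutative rings there is no such restriction, since compact Hausdorff spaces are locally compact, sober and coherent.

\begin{corollary}
A Hausdorff space is the prime spectrum of a unital ring if and only if it is compact. Every compact metrisable space is the prime spectrum of a countable unital ring.
\end{corollary}

The primitive ideal space of a unital separable $\mathrm C^*$-algebra is second countable, compact, locally compact and sober; see \cite{dixmier,kirchberg}. So all these spaces have purely algebraic models.

\begin{corollary}
For every unital separable $\mathrm C^*$-algebra $B$, there is a countable unital ring whose prime spectrum and primitive spectrum coincide and are homeomorphic to the primitive ideal space of $B$.
\end{corollary}

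In a commutative ring, between any two prime ideals $P\subsetneq P'$ there is a pair of adjacent ones \cite[Theorem 11]{kaplansky}. The totally ordered spectra of Leavitt path algebras over fields also have this property \cite[Theorem 4.14]{AGMR}, and \cite[Question 41]{AAMS} asks whether some ring has a totally ordered spectrum without it. The next result, applied to the real interval $[0,1]$, gives a unital ring with no adjacent primes at all.

\begin{corollary}
A nonempty totally ordered set $X$ is isomorphic to $(\Spec A,\subseteq)$ for some unital ring $A$ if and only if it is a complete lattice.
\end{corollary}

\begin{proof}
A nonzero unital ring has a maximal ideal, and the intersection of a nonempty chain of primes is prime. This proves necessity.

Conversely, let $(X,\preceq)$ be a complete chain. Take as closed sets $\varnothing$ and the sets $\{x'\mid x\preceq x'\}=\overline{\{x\}}$. This is a sober topology. The nonempty compact saturated sets are the sets $\{x'\mid x'\preceq x\}$, so $X$ is compact and coherent. The proper open sets are the sets $U=\{x'\mid x'\prec x\}$. If $x_1\in U$ and $x_1\prec x_2\prec x$ for some $x_2$, then $\{x'\mid x'\preceq x_2\}$ is a compact neighbourhood of $x_1$ inside $U$. If there is no such $x_2$, then $U$ is itself compact. So $X$ is locally compact, and Theorem~\ref{main} applies. In a spectrum, $P\subseteq P'$ if and only if $P'\in\overline{\{P\}}$, so the order is as required.
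\end{proof}

\subsection{A counterexample}

One might hope that every second countable compact sober space is the spectrum of a unital ring, at least when its closed subsets are Baire spaces. This is false, because idempotents lift modulo nil ideals.

Let $X=\NN^2\sqcup\{y,z\}$, where the points of $\NN^2$ are isolated, and $y$ and $z$ have the basic neighbourhoods
\[
U_n=\{y\}\cup\{(i,j)\mid i\ge n\}\quad(n\in\NN),\qquad V_F=\{z\}\cup(\NN^2\setminus F)\quad(F\subseteq\NN^2\text{ finite}).
\]
This space is countable, second countable and $T_1$. It is compact, since each $V_F$ is cofinite. Every nonempty closed subset has an isolated point, so $X$ is sober and all its closed subsets are Baire spaces.

\begin{proposition} \label{counterexample}
The space $X$ is not homeomorphic to the prime spectrum of a unital ring.
\end{proposition}

\begin{proof}
Suppose $X=\Spec A$, and regard $y$ and $z$ as prime ideals. Their closures are disjoint, so $1=a+b$ with $a\in z$ and $b\in y$. For finite $F\subseteq\NN^2$, let $I_F$ be the intersection of the primes in the closed set $X\setminus F$. These ideals form a directed family, and the only primes containing their union are $y$ and $z$. Both contain $ab$. So $ab$ is nilpotent modulo the union, and $(ab)^n\in I_F$ for some $n$ and $F$.

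We now work in $\bar A=A/I_F$, whose spectrum is $X\setminus F$. Expanding $1=(a+b)^{2n}$ and collecting the terms divisible by $a^n$, we obtain $e\in a^n\ZZ[a]$ with $1-e\in b^n\ZZ[a]$. Then $e$ is an idempotent of $\bar A$ that lies in $z$ and not in $y$. By \eqref{corner}, the open set $D(\bar Ae\bar A)$ is compact. It omits $z$, so it is covered by any one $U_m$ together with isolated points. But it contains $U_k\setminus F$ for some $k$, and therefore has infinitely many points outside $U_{k+1}$. This contradicts compactness.
\end{proof}

So local compactness cannot be dropped from Theorem~\ref{main}, even for countable spaces. We do not have a characterisation of the spectra of unital rings that are not locally compact. Nor do we know whether the hypothesis ``second countable or coherent'' can be removed. For the lattice of all ideals, the corresponding realisation problem has a positive answer for distributive algebraic lattices with at most $\aleph_1$ compact elements \cite{wehrung} and a negative answer in general \cite{RTW}, so cardinality may play a part in this last question.

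\begin{thebibliography}{99}

\bibitem{AAMS} G. Abrams, G. Aranda Pino, Z. Mesyan and C. Smith, \emph{Realizing posets as prime spectra of Leavitt path algebras}, J. Algebra \textbf{476} (2017), 267--296. Numbering as in arXiv:1512.06771.

\bibitem{AGMR} G. Abrams, B. Greenfeld, Z. Mesyan and K. M. Rangaswamy, \emph{Chains of semiprime and prime ideals in Leavitt path algebras}, arXiv:1712.01803.

\bibitem{belluce} L. P. Belluce, \emph{Spectral spaces and non-commutative rings}, Comm. Algebra \textbf{19} (1991), 1855--1865.

\bibitem{berkovich} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, American Mathematical Society, 1990.

\bibitem{BC} B. Blackadar and J. Cuntz, \emph{The structure of stable algebraically simple $C^*$-algebras}, Amer. J. Math. \textbf{104} (1982), 813--822.

\bibitem{brattelielliott} O. Bratteli and G. A. Elliott, \emph{Structure spaces of approximately finite-dimensional $C^*$-algebras, II}, J. Funct. Anal. \textbf{30} (1978), 74--82.

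\bibitem{carlsenortega} T. M. Carlsen and E. Ortega, \emph{Algebraic Cuntz--Pimsner rings}, Proc. London Math. Soc. \textbf{103} (2011), 601--653.

\bibitem{dixmier} J. Dixmier, \emph{Sur les $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{88} (1960), 95--112.

\bibitem{gierz} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott, \emph{Continuous lattices and domains}, Cambridge University Press, 2003.

\bibitem{HK} H. Harnisch and E. Kirchberg, \emph{The inverse problem for primitive ideal spaces}, preprint, SFB 478, M\"unster, 2005.

\bibitem{hochster} M. Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem{kaplansky} I. Kaplansky, \emph{Commutative rings}, revised edition, University of Chicago Press, 1974.

\bibitem{kirchberg} E. Kirchberg, \emph{The range of generalized Gelfand transforms on $C^*$-algebras}, J. Operator Theory \textbf{55} (2006), 239--251.

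\bibitem{kleptressl} I. Klep and M. Tressl, \emph{The prime spectrum and the extended prime spectrum of noncommutative rings}, Algebr. Represent. Theory \textbf{10} (2007), 257--270.

\bibitem{kumjian} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. \textbf{217} (2004), 275--289.

\bibitem{michael} E. Michael, \emph{Selected selection theorems}, Amer. Math. Monthly \textbf{63} (1956), 233--238.

\bibitem{RvdH} S. W. Rigby and T. van den Hove, \emph{A classification of ideals in Steinberg and Leavitt path algebras over arbitrary rings}, arXiv:2103.02712.

\bibitem{RTW} P. R\r{u}\v{z}i\v{c}ka, J. T\r{u}ma and F. Wehrung, \emph{Distributive congruence lattices of congruence-permutable algebras}, J. Algebra \textbf{311} (2007), 96--116.

\bibitem{schroer} S. Schr\"oer, \emph{A simple proof for Hochster's theorem}, arXiv:2606.20016.

\bibitem{wehrung} F. Wehrung, \emph{Representation of algebraic distributive lattices with $\aleph_1$ compact elements as ideal lattices of regular rings}, Publ. Mat. \textbf{44} (2000), 419--435.

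\end{thebibliography}

\end{document}
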